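\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}

\title{The third-order term in joint source-channel coding with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostina, Polyanskiy and Verd\'u found, up to $O(\log k)$, the minimum average delay needed to convey $k$ source samples over a discrete memoryless channel with feedback when the distortion may exceed its target with probability $\epsilon$. This paper studies the logarithmic term. For almost-lossless transmission we determine the delay up to $O(1)$ over every channel. For lossy transmission, with bounded distortion or a Gaussian source, we determine the coefficient of $\log k$ if the rate-dispersion function vanishes or the channel is singular. Otherwise we confine it to an interval, neither end of which can be improved in general. In particular, the known logarithmic costs of compression and of channel coding do not add. Abandoning a source block has a cost of its own, and channel noise can remove almost half of the redundancy of the best prefix code.
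\end{abstract}

\section{Introduction}

Burnashev \cite{Bur} showed that two constants govern variable-length feedback (VLF) codes over a discrete memoryless channel (DMC): the capacity $C$, and the largest relative entropy $C_1$ between two rows of the channel matrix. Polyanskiy et al.\ \cite{PPV} studied the largest number $M^\star(\ell,\epsilon)$ of equiprobable messages that can be sent with average delay $\ell$ and error probability $\epsilon$. The codes of Yavas and Tan \cite{YT} and the recent converse of Yavas \cite{Yav} give, for $C_1<\infty$,\footnote{Logarithms are natural, $0<\epsilon<1$ is fixed, and $C/C_1=0$ if $C_1=\infty$.}
\begin{equation}
\log M^\star(\ell,\epsilon)=\frac{\ell C}{1-\epsilon}-\frac C{C_1}\log\ell+o(\log\ell).\label{i:ch}
\end{equation}

In source coding, Fan \cite{Fan}, sharpening \cite{ZYW,SW26}, showed under regularity conditions that the best prefix code reproducing $k$ i.i.d.\ samples within distortion $d$ almost surely has average length
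\begin{equation}
kR(d)+\tfrac12\bigl(1+1\{\cV(d)>0\}\bigr)\log k+O(1),\label{i:s}
\end{equation}
where $R(d)$ is the rate-distortion function and $\cV(d)$ the rate-dispersion function.

The joint problem was treated by Kostina, Polyanskiy and Verd\'u \cite[Theorem 5]{KPV}. They proved that the least average delay compatible with probability $\epsilon$ of exceeding distortion $d$ satisfies $C\ell^\star(k,d,\epsilon)=\Phi_k+O(\log k)$, where
\begin{equation}
\Phi_k\triangleq(1-\epsilon)kR(d)-\sqrt{\frac{k\cV(d)}{2\pi}}\,e^{-\frac12Q^{-1}(\epsilon)^2}
\end{equation}
and $Q$ is the standard Gaussian tail function. Related work includes the error exponent of the joint problem \cite{TT}, the third-order term of fixed-length lossy compression \cite{Tan}, and the redundancy of channel simulation over a noiseless link \cite{SW24,FSW,FHAL}.

In this paper we resolve the $O(\log k)$ term of \cite{KPV} in several cases and bound it in the others. Put
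\begin{equation}
\theta\triangleq\Bigl(1-\epsilon+\frac\epsilon2\,1\{\cV(d)>0\}\Bigr)\frac C{C_1}.
\end{equation}
The results of Section~\ref{sec:main} are the following.
\begin{itemize}
\item In \emph{almost-lossless} transmission, over every DMC with $C>0$,
\begin{equation}
C\ell^\star(k,0,\epsilon)=\Phi_k+\theta\log k+O(1).\label{i:ll}
\end{equation}
\item In \emph{lossy} transmission, with bounded distortion or a Gaussian source, define $\chi_k$ by
\begin{equation}
C\ell^\star(k,d,\epsilon)=\Phi_k+\bigl(\theta+(1-\epsilon)\chi_k\bigr)\log k.
\end{equation}
All limit points of $\chi_k$ lie in $[\frac12,1]$. If $\cV(d)=0$, then $\chi_k\to\frac12$. If $\cV(d)>0$ and the channel is singular (an erasure channel, for example), then $\chi_k\to1$.
\item At \emph{low distortion} the lower end of that interval is approached. If $C_1<\infty$, then $\limsup_k\chi_k\to\frac12$ as $d\to0$, for finite sources with Hamming distortion and for the Gaussian source.
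\end{itemize}

Adding the logarithmic terms of \eqref{i:ch} and \eqref{i:s} would suggest the coefficient $(1-\epsilon)(C/C_1+1)$ when $\cV(d)>0$. This is wrong for two reasons. First, a good code abandons the most expensive source outcomes, and that decision has to be confirmed to reliability $1/\sqrt k$. This is the origin of the $\epsilon/2$ in $\theta$. Second, half of the redundancy in \eqref{i:s} pays for telling the decoder the length of the description. An encoder that chooses its reproduction after observing the channel noise can avoid most of that payment. The exact coefficient for a lossy source with $\cV(d)>0$ over a nonsingular channel remains open.

Section~\ref{sec:na} contains nonasymptotic bounds. As a by-product they reduce the remainder in \eqref{i:ch} to $O(1)$ for every DMC. Codes that exploit the noise are constructed in Section~\ref{sec:noise}.

\section{Nonasymptotic bounds for feedback codes}\label{sec:na}

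We use the model of \cite{PPV,KPV}.

\begin{defn}
A VLF code for a random variable $S$ consists of common randomness $U$ independent of $S$, channel inputs $X_n=\mathsf f_n(U,S,Y^{n-1})$, a stopping time $\tau$ of the filtration $\sigma\{U,Y^n\}$, and an estimate $\hat S=\mathsf g_\tau(U,Y^\tau)$.
\end{defn}

The channel has finite alphabets, rows $P_x=P_{Y|X=x}$, no unreachable outputs, and $C>0$. Fix a capacity-achieving $P_X$ with output distribution $P_Y$, and let $\imath(x;y)=\log\frac{P_x(y)}{P_Y(y)}$. Recall that $D(P_x\|P_Y)\le C$, with equality on the support of $P_X$. The constant $C_1=\max_{x,x'}D(P_x\|P_{x'})$ is finite exactly when all transition probabilities are positive. In that case
\[
b\triangleq\max_{x,x',y}\log\frac{P_x(y)}{P_{x'}(y)}
\]
bounds the log-likelihood ratio of any two mixtures of rows.

The channel is \emph{singular} if, for each $y$, the nonzero values of $P_x(y)$ coincide. This forces $C_1=\infty$. We call the channel \emph{tie-free} if $C_1=\infty$, or if for each $x$ at most one distinct row $P_{x'}$ satisfies $D(P_x\|P_{x'})=C_1$. All binary-input channels are tie-free.

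The letters $K$ and $c$ denote positive constants that may change from line to line. In Sections~\ref{sec:na} and~\ref{sec:noise} they depend only on the channel. We write $\EE[X;\mathcal A]=\EE[X1_{\mathcal A}]$.

Our achievability bound combines the message-dependent thresholds of \cite[Theorem 2]{KPV} with sequential Yamamoto--Itoh tests \cite{YI,YT}. For equiprobable messages, bounds of this form go back to \cite{Bur}; see also \cite{YavPM}.

\begin{thm}\label{th:A}
For every discrete $W$ and $0<\delta<1$ there is a VLF code with $\PP[\hat W\ne W]\le\delta$ and
\begin{equation}
C\,\EE\tau\le H(W)+\frac C{C_1}\log\frac1\delta+K.
\end{equation}
If $C_1=\infty$, the code makes no errors.
\end{thm}

\begin{proof}
\emph{Code construction:} In a \emph{test} of a value $w$, the encoder repeats a letter $x_A$ if $W=w$ and a letter $x_R$ otherwise. If $C_1<\infty$, we take $D(P_{x_A}\|P_{x_R})=C_1$. The decoder accumulates $\log\frac{P_{x_A}(Y)}{P_{x_R}(Y)}$, accepts when the sum reaches $\gamma=\log\frac2\delta$, and rejects when it falls to $-1$. If $C_1=\infty$, we choose the letters and an output $y$ so that $P_{x_A}(y)>0=P_{x_R}(y)$. The test then takes one channel use and accepts if $y$ is received.

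Every $w$ has an independent codeword $X^\infty(w)$, i.i.d.\ with law $P_X$. Outside the tests the encoder sends $X^\infty(W)$. Counting only those channel uses, let
\[
I_n(w)=\log P_W(w)+\sum_{i\le n}\imath(X_i(w);Y_i).
\]
For each $w$ and each integer $j\ge0$, a test of $w$ is inserted at the first $n$ with $I_n(w)\ge j$. The first acceptance ends the transmission.

\emph{Analysis:} We may imagine that the codeword and the tests continue forever, with independent noise. For $w\ne W$, $e^{I_n(w)}$ is a martingale, so $I_n(w)$ reaches $j$ with probability at most $P_W(w)e^{-j}$. Hence the mean number of tests of false values is less than $2$. Each has mean duration at most $K$ and accepts with probability at most $e^{-\gamma}$ (zero if $C_1=\infty$). This proves the error bound.

A test of the true value accepts with probability at least $c$, so the level $j$ at which it is first accepted has mean at most $K$. By Wald's identity, the mean number of codeword letters sent is at most $(H(W)+K)/C$. If $C_1<\infty$, the log-likelihood ratios of all tests of the true value up to the first acceptance sum to at most $\gamma+b$. These tests therefore last at most $(\gamma+b)/C_1$ on average. If $C_1=\infty$, they last at most $K$ on average.
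\end{proof}

We turn to the converse. Given a code with $\EE\tau<\infty$, let $\cG_n=\sigma\{U,S,Y^n\}$ and
\[
A_n=\sum_{i\le n}\imath(X_i;Y_i),\qquad M_n=A_n-\sum_{i\le n}D(P_{X_i}\|P_Y).
\]
We use three standard facts.
\begin{itemize}
\item[(F1)] $M_n$ is a $\cG_n$-martingale with bounded increments, and $A_n\le Cn+M_n$.
\item[(F2)] Let $L=\sum_{\sigma<n\le\sigma'}\log\frac{P_{X_n}(Y_n)}{P'_n(Y_n)}$, where $\sigma\le\sigma'\le\tau$ are $\cG_n$-stopping times and the distributions $P'_n$ are predictable. Then $\EE[L^-|\cG_\sigma]\le\EE[e^{-L}|\cG_\sigma]\le1$.
\item[(F3)] If $\sigma$ is a stopping time of the decoder and $F\ge0$, then
\[
\EE[e^{-A_\sigma}F(S,U,Y^\sigma);\sigma<\infty]\le\sup_{u,n,y^n}\EE F(S,u,y^n).
\]
This follows by changing measure so that the outputs are i.i.d.\ with law $P_Y$ and independent of $(S,U)$.
\end{itemize}

Let $\{B(z)\}$ be measurable sets of source outcomes, which we call balls. The code succeeds on the event $\Omega=\{S\in B(\hat S)\}$.

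\begin{thm}\label{th:C}
Suppose that $J=J(S)$ is integrable, that $J\ge\kappa$, and that $\EE[e^J;S\in B(z)]\le1$ for all $z$. If $\kappa\ge K$, then every VLF code satisfies
\begin{equation}
C\,\EE\tau\ge\EE\Bigl[J+\frac C{C_1}\log\kappa;\,\Omega\Bigr]-\log\log\kappa-K.\label{eq:C}
\end{equation}
The term $\log\log\kappa$ can be omitted if the balls are singletons or the channel is tie-free.
\end{thm}

Like Berlin et al.\ \cite{BNRT}, we cut the transmission into two phases. Here the cut is made when an observer first guesses correctly, a time that the decoder does not know.

\begin{proof}
The bound is linear in the law of $U$, so we may assume that the code is deterministic and $\EE\tau<\infty$. By (F3), $\EE[J-A_\tau;\Omega]\le\EE[e^{J-A_\tau};\Omega]\le1$. Together with (F1) and (F2), this gives $C\,\EE\tau\ge\EE[J;\Omega]-2$, which settles the case $C_1=\infty$.

Let $C_1<\infty$. Put $\omega=\frac12$ in the two special cases and $\omega=1/(2\log\kappa)$ otherwise, and let $\beta=\omega e^{-b}$. Denote by $\rho_n$ the law of $S$ given $Y^n$, and set
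\[
n_0=\Bigl\lfloor\frac\kappa{2b}\Bigr\rfloor,\qquad p=1-\rho_\tau(B(\hat S)),\qquad\delta=\PP[\Omega^c,\tau\ge n_0]=\EE[p;\tau\ge n_0].
\]
For $n\le n_0$, every ball satisfies
\begin{equation}
\rho_n(B(z))\le e^{bn-\kappa}\le e^{-\kappa/2}\le\beta.\label{eq:early}
\end{equation}

\emph{The observer:} At each time $n\le\tau$, the observer conditions $\rho_n$ on $S$ lying outside all balls guessed so far. If some ball has conditional probability greater than $\beta$, the observer guesses it and repeats the step. Let $\sigma$ be the time of the first guess that contains $S$, with $\sigma=\tau$ if there is none. This is a $\cG_n$-stopping time. By \eqref{eq:early}, $\tau\ge n_0$ implies $\sigma\ge n_0$.

\emph{The time before $\sigma$:} Append $B(\hat S)$ to the list of guesses, at time $\tau$. On $\Omega$, let $G$ be the position of the first entry that contains $S$. Each of the observer's guesses succeeds with conditional probability greater than $\beta$, so $\EE[G-1;\Omega]\le1/\beta$. Applying (F3) at the time of the $g$th entry gives $\EE[e^{J-A_\sigma};\Omega,G=g]\le1$. Therefore
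\[
\EE\bigl[e^{J-A_\sigma}\beta(1-\beta)^{G-1};\Omega\bigr]\le1,
\]
and $x\le e^x$ yields $\EE[A_\sigma;\Omega]\ge\EE[J;\Omega]-\log\frac1\beta-3$.

The variable $T=C\sigma+M_\sigma\ge A_\sigma$ has mean $C\,\EE\sigma$, and $\EE T^-\le1$. By Azuma's inequality and the union bound, $\PP[\sigma\ge n_0,\,T<Cn_0/2]\le Ke^{-cn_0}$. Hence $\EE[T;\Omega^c]\ge c\kappa\delta-K$, and
\begin{equation}
C\,\EE\sigma\ge\EE[J;\Omega]+c\kappa\delta-\log\tfrac1\beta-K.\label{eq:ph1}
\end{equation}

\emph{The time after $\sigma$:} Let $\cD_n$ be the set of outcomes not covered by guesses made before time $n$. Thus $S\in\cD_n$ for $n\le\sigma$. Stopping at the first $n$ with $\rho_n(\cD_n)\le x$ shows that $\PP[\rho_\sigma(\cD_\sigma)\le x]\le x$, so
\begin{equation}
\EE\log\frac1{\rho_\sigma(\cD_\sigma)}\le1.\label{eq:az}
\end{equation}
Let $\mu=\rho_\sigma(\cdot\,|\cD_\sigma)$. The observer stopped guessing at time $\sigma-1$, and one output multiplies a conditional probability by at most $e^b$. Hence $\mu(B(z))\le\omega$ for all $z$. If $\sigma=0$, the same follows from \eqref{eq:early}. Consequently $\mu'=\mu(\cdot\,|B(\hat S)^c)$ satisfies $\mu'\le\mu/(1-\omega)\le2\mu$.

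Write $X_n(s)=\mathsf f_n(s,Y^{n-1})$ and
\[
L(s)=\sum_{\sigma<n\le\tau}\log\frac{P_{X_n}(Y_n)}{P_{X_n(s)}(Y_n)},\qquad L_0=\sum_{\sigma<n\le\tau}\log\frac{P_{X_n}(Y_n)}{P_{Y_n|Y^{n-1}}(Y_n|Y^{n-1})}.
\]
By Bayes' rule, $\frac{d\rho_\tau}{d\rho_\sigma}(s)=e^{L_0-L(s)}$. Integrating over $\cD_\sigma\setminus B(\hat S)$ and using Jensen's inequality,
\begin{equation}
\log\frac1p\le\log\frac2{\rho_\sigma(\cD_\sigma)}+L_0^-+\int L^+d\mu'.\label{eq:p}
\end{equation}
The first two terms have bounded means by \eqref{eq:az} and (F2). For each $s$, optional stopping and (F2) give
\begin{equation}
\EE[L(s)^+|\cG_\sigma]\le C_1\EE[\tau-\sigma|\cG_\sigma]+1.\label{eq:L}
\end{equation}
We claim that
\begin{equation}
\Lambda\triangleq\EE\bigl[\min\{\log\tfrac1p,\log\kappa\};\Omega\bigr]\le C_1\EE[\tau-\sigma]+K.\label{eq:ph2}
\end{equation}
There are three cases.
\begin{enumerate}
\item In the general case, $\mu$ is $\cG_\sigma$-measurable and $(1-\omega)\mu'\le\mu$. So \eqref{eq:p} and \eqref{eq:L} bound $(1-\omega)\Lambda$ by the right side of \eqref{eq:ph2}, while $\omega\Lambda\le\frac12$.
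\item If the balls are singletons, then on $\Omega$ the measure $\mu'$ equals $\mu(\cdot\,|\{S\}^c)$. The latter is $\cG_\sigma$-measurable, so \eqref{eq:L} applies directly.
\item Let the channel be tie-free. Put $\xi(x,y)=\log\frac{P_x(y)}{P_{x'}(y)}$ if some $x'$ has $D(P_x\|P_{x'})=C_1$, and $\xi(x,y)=C_1$ otherwise. Let $L_*=\sum_{\sigma<n\le\tau}\xi(X_n,Y_n)$. Under $P_x$, $\xi$ has mean $C_1$ and $e^{-\xi}$ has mean at most $1$, so $L_*$ also satisfies \eqref{eq:L}. Given the past, an increment of $L(s)-L_*$ either vanishes or has negative mean, and only finitely many laws occur. Hence $\EE[e^{c(L(s)-L_*)}|\cG_\sigma]\le1$ for a small $c$. The claim follows from $\int L^+d\mu'\le L_*^++2\int(L-L_*)^+d\mu$.
\end{enumerate}

Finally, $\min\{\log\frac1p,\log\kappa\}\ge\log\kappa-\log(1+\kappa p)$. Use this on $\Omega\cap\{\tau\ge n_0\}$. By \eqref{eq:early} and Jensen's inequality,
\begin{equation}
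\Lambda\ge(\PP[\Omega]-e^{-\kappa/2})\log\kappa-\log(1+\kappa\delta).\label{eq:ph3}
\end{equation}
Since $cx-\frac C{C_1}\log(1+x)$ is bounded below for $x\ge0$, the bounds \eqref{eq:ph1}, \eqref{eq:ph2} and \eqref{eq:ph3} prove the theorem.
\end{proof}

\begin{cor}\label{cor}
For every DMC with $C>0$,
\begin{equation}
\log M^\star(\ell,\epsilon)=\frac{\ell C}{1-\epsilon}-\frac C{C_1}\log\ell+O(1).
\end{equation}
\end{cor}

\begin{proof}
Take $\delta=1/\log M$ in Theorem~\ref{th:A}. Run that code with probability $\frac{1-\epsilon}{1-\delta}$, and stop at time zero otherwise. Take $J=\kappa=\log M$ in Theorem~\ref{th:C}. Together these show that the least delay for $M$ messages satisfies $C\ell=(1-\epsilon)(\log M+\frac C{C_1}\log\log M)+O(1)$. Now invert.
\end{proof}

\section{Feedback codes that quantize with the help of the noise}\label{sec:noise}

In this section the encoder selects a reproduction while it is still sending an earlier message. Each candidate reproduction is attached to a slightly perturbed copy of the current channel codeword. The encoder waits until the noise happens to favor one of these copies, and then adopts it. Evidence supplied by the noise in this way costs no channel uses.

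The candidates come from the Poisson representation of Li and El Gamal \cite{LE}. Coding the information density relative to a function of the reproduction is an idea of Sriramu and Wagner \cite{SW24}. Perturbing $\sqrt n$ of $n$ letters at a bounded cost in relative entropy is the scaling of covert communication \cite{BGT}.

Suppose that a transmission is under way. Let $\cF\subset\cG$ be the $\sigma$-fields known to the decoder and to the encoder. The encoder holds a discrete message $W$ with $H(W|\cF)<\infty$, and we write $p(w)=\PP[W=w|\cF]$. Fix a probability measure $\Pi$ and a real function $\mathsf c$ on a reproduction space. The encoder also holds a function $\phi$ on that space, with values in $[-\infty,\infty)$ and $1\le\int e^\phi d\Pi<\infty$. Let $\nu$ be the probability measure proportional to $e^\phi\Pi$, and assume $\EE\int|\phi|\,d\nu<\infty$.

\begin{thm}\label{th:N}
Let $n=0$ or $C_1<\infty$, and let $\Delta\ge\max\{\sqrt{n+1},\,\EE\int|\phi-\mathsf c|\,d\nu\}$. With fresh common randomness and $n$ channel uses, the encoder can select an integer $W'$ such that:
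\begin{enumerate}
\item $W$, $W'$ and the common randomness determine a point $Z$ whose law given $\cG$ is $\nu$;
\item the decoder's new $\sigma$-field $\cF'$ satisfies
\begin{equation}
nC+H(W,W'|\cF')\le H(W|\cF)+\EE\phi(Z)+\log\frac\Delta{\sqrt{n+1}}+\EE\log\bigl(1+e^{bn}p(W)\bigr)+K,\label{eq:N}
\end{equation}
where $bn=0$ if $n=0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Codebook:} The constants $c_0\le1$ and $n_*\ge1$ will be chosen below. Let $i_*$ be the least $i\ge1$ with $\lfloor2^{-i}n\rfloor<n_*$. For $i<i_*$, window $i$ consists of the next $n_i=\lfloor2^{-i}n\rfloor$ time slots, and we set $\alpha_i=n_i^{-1/2}$ and $N_i=c_0\sqrt{n_i}$. Window $i_*$ is empty, and $N_{i_*}=1$. Any remaining slots come after it. For all $i\le i_*$,
\begin{equation}
c\,2^{-i/2}\sqrt{n+1}\le N_i\le\Delta.\label{eq:Ni}
\end{equation}
Within window $i$ we write $\bar P_x=(1-\alpha_i)P_x+\alpha_iP_Y$.

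Independently for each $w$, draw a codeword $X^n(w)$, i.i.d.\ with law $P_X$. Also draw, for each $i\le i_*$, a Poisson process of points $(t,z)$ with intensity $N_i^{-1}e^t\,dt\,\Pi(dz)$, $t\in\mathbb R$. Each point carries its own perturbed copy $\tilde X$ of the part of $X^n(w)$ in window $i$. In this copy every letter is independently replaced, with probability $\alpha_i$, by a fresh draw from $P_X$. Number the points belonging to $w$ by integers $w'$.

\emph{Encoder:} For a point of $W$, let $u=t-\phi(z)$. A point of window $i<i_*$ is a \emph{candidate} if $0<u\le N_i$. Its score at time $j$ is
\[
a_j=\sum_l\log\frac{P_{\tilde X_l}(Y_l)}{\bar P_{X_l(W)}(Y_l)},
\]
where $l\le j$ runs over the slots of its window. The encoder sends $X^n(W)$ until some candidate has $a_j\ge u$, and then selects that candidate, breaking ties by the smallest $u$. It sends the candidate's $\tilde X$ for the rest of the window, and $X^n(W)$ afterwards. If nothing is selected before window $i_*$, it selects the point of that window with the smallest positive $u$.

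Let $W'$, $Z$, $u$ and $I$ be the number, reproduction, $u$-value and window of the selected point.

\emph{Analysis:} Given $\cG$, the pairs $(u,z)$ of window $i$ form a Poisson process with the product intensity $N_i^{-1}e^u\,du\cdot e^{\phi(z)}\Pi(dz)$. The selection does not look at $z$, so $Z$ has law $\nu$. The same formula shows that $\EE[u;I=i_*]\le1$.

We first show that $\EE I\le K$. Suppose that window $i<i_*$ is reached. Condition on the codeword and on the outputs that the window would produce if the encoder never made a selection. For a random perturbed copy, $e^{a_j}$ is then a product of independent factors in $[e^{-b},e^b]$, each of mean one. Let $a$ be the score at the end of the window, and let $\PP'$ be the law of the copy tilted by $e^a$.

Under $\PP'$ the increments of the score are independent. Their second moments are at most $K\alpha_i$: a letter is replaced with probability at most $e^b\alpha_i$, and otherwise the increment is $O(\alpha_i)$. An increment $\log r$ has $\PP'$-mean $\EE[r\log r-r+1]\ge0$. Since $C>0$, there is an output $y_0$ for which $P_x(y_0)$ is not constant on the support of $P_X$. In a slot with output $y_0$, the replaced letters alone contribute at least $c\alpha_i$ to that mean.

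If $n_*$ is large, then with probability at least $\frac12$ the output $y_0$ occurs at least $n_iP_Y(y_0)/2$ times. In that case, for a small $c_0$, the score $a$ has $\PP'$-mean at least $2N_i$ and variance at most $K\sqrt{n_i}$. Enlarging $n_*$, we get $\PP'[a\ge N_i]\ge\frac12$ from Chebyshev's inequality. The score overshoots a level by at most $b$, so a change of measure at the crossing time gives
\[
\PP[\max_ja_j\ge u]\ge e^{-u-b}\,\PP'[a\ge N_i]\ge\tfrac12e^{-u-b},\qquad0<u\le N_i.
\]
The number of candidates that would cross is therefore Poisson with mean at least $\frac12e^{-b}$. So each window that is reached yields a selection with conditional probability at least $c$, and $\EE I\le K$.

Next we build a coding distribution for $(W,W')$. For a point $w'=(t,z)$ of $w$ in window $i$, let
\[
\pi(w,w')=2^{-i}N_i\,e^{-t}\,\frac{e^{-|t-\mathsf c(z)|/\Delta}}{2\Delta},\qquad\Lambda(w,w')=\sum_{l=1}^n\log\frac{P^{(l)}(Y_l)}{P_Y(Y_l)}.
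\]
Here $P^{(l)}$ is $\bar P_{X_l(w)}$ before window $i$, is $P_{\tilde X_l}$ within it, and is $P_{X_l(w)}$ after it. The weights $p(w)\pi(w,w')e^{\Lambda(w,w')}$ are $\cF'$-measurable. If $\Gamma$ is their sum, then
\begin{equation}
H(W,W'|\cF')\le H(W|\cF)+\EE\log\frac1{\pi(W,W')}-\EE\Lambda(W,W')+\EE\log\Gamma.\label{eq:ce}
\end{equation}
We bound the last three terms in turn.

For the selected point, $t=\phi(Z)+u$. Using \eqref{eq:Ni}, $\EE I\le K$ and $\EE u\le\Delta+1$,
\begin{equation}
\EE\log\frac1{\pi(W,W')}\le\EE\phi(Z)+\EE u+\log\frac\Delta{\sqrt{n+1}}+K.\label{eq:ce1}
\end{equation}

Let $X_l$ be the letter actually sent. Put $P'_l=\bar P_{X_l}$ up to and including the slot of the selection, and $P'_l=P_{X_l}$ afterwards. These distributions are predictable for the encoder. Now $\Lambda(W,W')$ is the sum of the score at selection and $\sum_l\log\frac{P'_l(Y_l)}{P_Y(Y_l)}$. The score is at least $u$ if $I<i_*$, and is zero if $I=i_*$. The $l$th term of the sum has conditional mean $C-D(P_{X_l}\|P'_l)$, and
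\[
D(P_x\|\bar P_x)\le\sum_y\frac{\alpha_i^2(P_x(y)-P_Y(y))^2}{\bar P_x(y)}\le\frac K{n_i}.
\]
Each window that is reached thus loses at most $K$, and
\begin{equation}
\EE\Lambda(W,W')\ge\EE u+nC-K.\label{eq:ce2}
\end{equation}

Integrating against the intensity gives $\EE\sum_{w'}\pi(w,w')\le1$. For $w\ne W$, the codeword and the points of $w$ are independent of $Y^n$, and $e^{\Lambda(w,w')}$ averages to one over the codeword and the copy. For $w=W$, use $\Lambda\le bn$. Hence $\EE[\Gamma|\cG]\le1+e^{bn}p(W)$. Apply Jensen's inequality and insert \eqref{eq:ce1} and \eqref{eq:ce2} in \eqref{eq:ce}. The terms $\EE u$ cancel, and \eqref{eq:N} follows.
\end{proof}

\section{Third-order expansions of the delay-distortion tradeoff}\label{sec:main}

\subsection{Definitions}

For a source block $S^k$ and a distortion measure $\mathsf d$, let $B(z^k)=\{s^k:\mathsf d(s^k,z^k)\le d\}$. The fundamental limit is
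\[
\ell^\star(k,d,\epsilon)\triangleq\inf\{\EE\tau:\text{VLF codes for $S^k$ with }\PP[\Omega^c]\le\epsilon\}.
\]
We write $\EE_\cL$ for expectation when $S^k$ is conditioned on a set $\cL$. From now on, constants may also depend on the source, $d$ and $\epsilon$, unless stated otherwise.

\subsection{Regularity assumptions on the source}

Alphabets are standard Borel. Assumptions A1--A5 are those of \cite{KPV}. Assumption A6 is used only in the converse.
\begin{itemize}
\item[A1] The samples are i.i.d.\ copies of $\mathsf S$.
\item[A2] $\mathsf d(s^k,z^k)=\frac1k\sum_i\mathsf d(s_i,z_i)$, with $\mathsf d\ge0$.
\item[A3] $\inf\{d':R(d')<\infty\}<d<d_{\max}\triangleq\inf_z\EE\,\mathsf d(\mathsf S,z)$.
\item[A4] Some kernel $P_{\mathsf Z^\star|\mathsf S}$ attains $R(d)$.
\item[A5] $\EE\,\mathsf d^{12}(\mathsf S,\mathsf Z^\star)<\infty$ under $P_{\mathsf S}\times P_{\mathsf Z^\star}$.
\item[A6] Either $\mathsf d$ is bounded, or $\mathsf S$ is Gaussian and $\mathsf d$ is squared error.
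\end{itemize}

Abbreviate $R=R(d)$ and $\lambda=-R'(d)$. Both are positive. Define
\[
\Sigma(s,z)=\lambda(\mathsf d(s,z)-d),\qquad\jmath(s)=-\log\EE\,e^{-\Sigma(s,\mathsf Z^\star)},
\]
and extend both functions additively to blocks. Thus $\jmath$ is the $\mathsf d$-tilted information, $B(z^k)=\{\Sigma(\cdot,z^k)\le0\}$, and $\cV=\cV(d)=\Var\jmath(\mathsf S)$. By \cite{Csi,KV}, $\EE\jmath(\mathsf S)=R$, $\EE\Sigma(\mathsf S,\mathsf Z^\star)=0$ under the joint law, and
\begin{equation}
\log\frac{dP_{\mathsf Z^\star|\mathsf S=s}}{dP_{\mathsf Z^\star}}(z)=\jmath(s)-\Sigma(s,z),\qquad\sup_z\EE\,e^{\jmath(\mathsf S)-\Sigma(\mathsf S,z)}\le1.\label{eq:csi}
\end{equation}

In the \emph{almost-lossless} case we assume instead that the source is discrete and i.i.d.\ and that the balls are singletons. Then $\jmath(s)=-\log P_{\mathsf S}(s)$, and we require $R=H(\mathsf S)>0$ and $\EE\jmath^3(\mathsf S)<\infty$.

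In both cases $\jmath(\mathsf S)$ has a finite third moment. Writing $\jmath$ for $\jmath(S^k)$, we also have in both cases
\begin{equation}
\EE[e^\jmath;S^k\in B(z^k)]\le1\quad\text{for all }z^k.\label{eq:kraft}
\end{equation}
Let $\cT=\{|\jmath-kR|\le\delta_0k\}$ for a small constant $0<\delta_0\le R/2$. By Chebyshev's inequality, $\PP[\cT^c]=O(1/k)$.

We need two estimates for balls. The first is a version, with a movable radius, of estimates in \cite{YZ} and \cite[Lemma 2]{KV}. Let $\bar\Sigma(s^m)=\sum_i\EE[\Sigma(s_i,\mathsf Z^\star)|\mathsf S=s_i]$.

\begin{lem}\label{lem:low}
Under A1--A5, for all $s^m$ outside a set of probability $O(1/m)$ and all $y$ with $|y-\bar\Sigma(s^m)|\le cm$,
\begin{equation}
-\log P_{\mathsf Z^\star}^m[\Sigma(s^m,\cdot)\le y]\le\jmath(s^m)-y+\tfrac12\log m+K\Bigl(1+\frac{(y-\bar\Sigma(s^m))^2}m\Bigr).\label{eq:low}
\end{equation}
\end{lem}

\begin{proof}
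For $|t|\le\frac12$, let $P_{s,t}$ be the law proportional to $e^{-(1-t)\Sigma(s,\cdot)}P_{\mathsf Z^\star}$. This density decreases with the distortion. So the third moment of $\mathsf d(s,\cdot)$ under $P_{s,t}$ is at most $T(s)=\EE\,\mathsf d^3(s,\mathsf Z^\star)$, and $\EE T^2(\mathsf S)<\infty$.

Let $v_0(s)$ be the minimum of $1$ and of the variances of $\Sigma(s,\cdot)$ under these laws. It is positive unless $\mathsf d(s,\mathsf Z^\star)$ is a.s.\ constant. Since $R>0$, we have $\EE v_0(\mathsf S)>0$. By Chebyshev's inequality, $\sum v_0(s_i)\ge2cm$ and $\sum T(s_i)\le Km$ outside a set of probability $O(1/m)$.

Fix such an $s^m$ and let $P_t=\prod_iP_{s_i,t}$. The mean of $\Sigma$ under $P_t$ equals $\bar\Sigma$ at $t=0$. Its derivative is the variance, which lies in $[2cm,Km]$. So the mean equals $y$ for some $|t|\le|y-\bar\Sigma|/(2cm)$. By the Berry--Esseen theorem, $P_t[y-h\le\Sigma\le y]\ge m^{-1/2}$ for a large constant $h$ and all large $m$. On that event
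\[
\frac{dP^m_{\mathsf Z^\star}}{dP_0}=e^{\Sigma-\jmath(s^m)}\ge e^{y-h-\jmath(s^m)},\qquad\frac{dP_0}{dP_t}\ge e^{-t(\Sigma-\bar\Sigma)}\ge e^{-|t|(|y-\bar\Sigma|+h)},
\]
where the second bound uses Jensen's inequality. Multiplying gives \eqref{eq:low}.
\end{proof}

For finite alphabets, the concentration bounds behind the second estimate appear in Fan \cite{Fan}.

\begin{lem}\label{lem:up}
Under A1--A6, if $\delta_0$ is small enough, then for all $z^k$ and $x$,
\begin{align}
\EE[e^\jmath;S^k\in B(z^k)]&\le K/\sqrt k,\label{eq:up1}\\
\EE[e^\jmath;S^k\in B(z^k)\cap\cT,\ x\le\jmath\le x+1]&\le K/k\qquad\text{if }\cV>0.\label{eq:up2}
\end{align}
\end{lem}

\begin{proof}
Under $\tilde\PP$, let the $S_i$ be independent with laws proportional to $e^{\jmath(\cdot)-\Sigma(\cdot,z_i)}P_{\mathsf S}$. Write $\Sigma=\Sigma(S^k,z^k)$. By \eqref{eq:csi}, $\EE[e^\jmath;\mathcal A]\le\tilde\EE[e^\Sigma;\mathcal A]$ for any event $\mathcal A$. Summing over integers $j\ge0$ with weights $e^{-j}$, it suffices to prove
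\begin{equation}
\tilde\PP[-j-1<\Sigma\le-j]\le\frac K{\sqrt k},\qquad\tilde\PP[-j-1<\Sigma\le-j,\ \cT,\ x\le\jmath\le x+1]\le\frac Kk.\label{eq:loc}
\end{equation}

\emph{Bounded distortion:} For the first bound let $q=1$ and $\xi_i=\Sigma(S_i,z_i)$. For the second let $q=2$ and $\xi_i=(\Sigma(S_i,z_i),\jmath(S_i)-R)$. These variables are bounded, so $|\tilde\EE e^{\mathrm it\cdot\xi_i}|\le\exp(-\frac14\widetilde{\Var}(t\cdot\xi_i))$ for $|t|\le c$. Esseen's inequality \cite{Ess} bounds the probability of any unit cube by $K$ times the integral over $|t|\le c$ of the modulus of the characteristic function. This gives \eqref{eq:loc} if every eigenvalue of the covariance matrix of $\sum\xi_i$ is at least $\delta_0k$.

Otherwise, there is a unit vector $a$ with $a_1\ge0$ such that $\Xi=\sum a\cdot\xi_i$ has $\widetilde{\Var}\,\Xi\le\delta_0k$. The single-letter densities of $\tilde\PP$ lie in $[1/K,K]$. Hence, with constants independent of $\delta_0$,
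\[
\Var\Xi\le K\delta_0k,\qquad|\tilde\EE\Xi-\EE\Xi|\le K\sqrt{\delta_0}\,k.
\]
If $q=1$, then $a_1=1$. If $q=2$, the first inequality and $\cV>0$ force $a_1\ge c$ for small $\delta_0$. Thus $\EE\Xi\ge c\lambda(d_{\max}-d)k$, whereas $\Xi\le\delta_0k$ on the event in \eqref{eq:loc}. For small $\delta_0$, Chebyshev's inequality bounds the $\tilde\PP$-probability of that event by $K/k$.

\emph{Gaussian source:} Normalize so that $\mathsf S\sim\mathcal N(0,1)$. Then $d<1$ and $\jmath=kR+\frac12(\|S^k\|^2-k)$. Under $\tilde\PP$ we have $S^k=z^k+\sqrt d\,G$ with $G$ standard Gaussian, so $\Sigma=\frac12(\|G\|^2-k)$ has a density bounded by $K/\sqrt k$. If $B(z^k)$ meets $\cT$, then $\|z^k\|\ge c\sqrt k$. The second event in \eqref{eq:loc} then confines the component of $G$ along $z^k$ to an interval of length $K/\sqrt k$. Given that component, it confines an independent $\chi^2_{k-1}$ variable to an interval of length $2$. Its probability is therefore at most $K/k$.
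\end{proof}

\subsection{The cost of abandoning a block}

As in \cite{KPV15,KPV}, a good code spends its error probability on the outcomes with the largest $\jmath$. The next lemma finds the cost of announcing that decision. Its direct part watches for a special codeword during the transmission, a device familiar from unequal error protection \cite{BNZ}. For a constant $a\ge0$, put
\[
\Psi_k(a)=\Phi_k+\Bigl((1-\epsilon)a+\frac\epsilon2\,\frac C{C_1}1\{\cV>0\}\Bigr)\log k.
\]

\begin{lem}\label{lem:red}
Assume A1--A5 or the almost-lossless case.
\begin{enumerate}
\item[(a)] Suppose that, uniformly over sets $\cL$ with $\PP[\cL]\ge1-\epsilon$, the conditioned source has a code with failure probability $O(1/k)$ and $C\,\EE_\cL\tau\le\EE_\cL\jmath+a\log k+O(1)$. Then $C\ell^\star\le\Psi_k(a)+O(1)$.
\item[(b)] Suppose that, for all $\cL\subset\cT$ with $\PP[\cL]\ge\frac{1-\epsilon}2$, every code satisfies $C\,\EE_\cL\tau\ge\EE_\cL[\jmath+a\log k;\Omega]-r_k$, where $r_k\ge0$. Then $C\ell^\star\ge\Psi_k(a)-r_k-O(1)$.
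\end{enumerate}
\end{lem}

\begin{proof}
If $\cV=0$, then $\jmath=kR$ a.s. Part (b) is immediate, and (a) follows by running the code with probability $1-\epsilon+O(1/k)$.

Let $\cV>0$ and $\eta=kR+\sqrt{k\cV}\,Q^{-1}(\epsilon)$. The distribution function of the standardized $\jmath$ is within $Kk^{-1/2}(1+|x|)^{-3}$ of the Gaussian one at $x$ \cite[Chapter V]{Pet}. Integrating,
\begin{equation}
\EE\min\{\jmath,\eta\}=\Phi_k+\epsilon\eta+O(1).\label{eq:be}
\end{equation}

\emph{Achievability:} Let $\cL=\{\jmath\le\eta+K\}$, with $K$ so large that $3/\sqrt k\le\epsilon-\PP[\cL^c]=O(1/\sqrt k)$. Call the code supplied for $\cL$ the main code, and let $\tau_0$ be its duration. If $C_1=\infty$, send the indicator of $\cL$ without error by Theorem~\ref{th:A}, and run the main code on $\cL$.

If $C_1<\infty$, draw one more independent codeword $X^\infty(\bot)$, i.i.d.\ with law $P_X$. The encoder sends it if $S^k\notin\cL$, and runs the main code otherwise. The decoder runs the main decoder and also computes $I_n(\bot)=\sum_{i\le n}\imath(X_i(\bot);Y_i)$. Whenever this sum first reaches a nonnegative integer, the transmission is interrupted for a test of the statement $S^k\notin\cL$. The test is that of Theorem~\ref{th:A} with $\gamma=\frac12\log k$, and acceptance aborts the transmission.

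On $\cL^c$, the proof of Theorem~\ref{th:A} bounds the mean duration by $\gamma/C_1+K$. On $\cL$, condition on the whole uninterrupted run of the main code. Then $e^{I_n(\bot)}$ is a martingale. So the tests take mean time $O(1)$, and the abort event $\mathcal A$ has conditional probability at most $2/\sqrt k$. Moreover, $\PP_\cL[I_n(\bot)\ge0,\,n\le\tau_0]\le\varrho^n$, where
\[
\varrho=\max_x\sum_{x',y}P_x(y)P_X(x')e^{\imath(x';y)/2}<1
\]
by strict concavity of the square root. Hence $\EE_\cL[\tau;\mathcal A]=O(1)$, and
\[
C\,\EE_\cL\tau+\eta\,\PP_\cL[\mathcal A]\le C\,\EE_\cL\tau_0+\frac2{\sqrt k}\,\EE_\cL(\eta-C\tau_0)^++O(1).
\]
When the main code succeeds, we use (F1) in the form $\eta-C\tau_0\le|\eta-\jmath|+(\jmath-A_{\tau_0})^++|M_{\tau_0}|$. The middle term contributes $O(1)$ by (F3) and \eqref{eq:kraft}, and $\EE_\cL M_{\tau_0}^2=O(k)$. Failures contribute $O(\eta/k)$. Thus $\EE_\cL(\eta-C\tau_0)^+=O(\sqrt k)$.

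For either kind of channel, let $\epsilon'$ be the sum of $\PP[\cL^c]$, the probability of an abort on $\cL$, and the probability that the main code fails on $\cL$. Then $\PP[\Omega^c]\le\epsilon'$ and $0\le\epsilon-\epsilon'=O(1/\sqrt k)$. The estimates above and \eqref{eq:be} give
\[
C\,\EE\tau\le\Psi_k(a)+(\epsilon-\epsilon')\eta+O(1).
\]
Run this code with probability $\frac{1-\epsilon}{1-\epsilon'}$, and stop at time zero otherwise. The failure probability is at most $\epsilon$, and
\[
C\ell^\star\le\Psi_k(a)+\frac{\epsilon-\epsilon'}{1-\epsilon'}\bigl((1-\epsilon)\eta-\Psi_k(a)\bigr)+O(1)=\Psi_k(a)+O(1).
\]

\emph{Converse:} First let $C_1<\infty$. Put $n_1=\lceil\log^2k\rceil$ and
\[
\cH=\{\jmath\ge\eta+bn_1\},\qquad\cL=\cT\setminus\cH,\qquad\cL_0=\cT\cap\{\jmath+a\log k\le\eta-\sqrt k\}.
\]
Then $\PP[\cH]=\epsilon+O(n_1/\sqrt k)$ and $\PP[\cL_0]\ge c$. On $\cH$ we have $A_\tau-A_{\tau\wedge n_1}\ge\eta-(\jmath-A_\tau)$. So (F1)--(F3) and \eqref{eq:kraft} give
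\[
C\,\EE[(\tau-n_1)^+;\cH]\ge\EE[A_\tau-A_{\tau\wedge n_1};\cH]\ge\eta\,\PP[\cH\cap\Omega]-2.
\]
Add the hypothesis for $\cL$, and use $\PP[\Omega^c]\le\epsilon$ and $\eta\,\PP[\cT^c]=O(1)$. The result is
\begin{equation}
C\,\EE\tau+\epsilon\eta\ge\EE\min\{\jmath+a\log k,\eta\}+\sqrt k\,\PP[\cL_0\cap\Omega^c]+C\,\EE[\tau\wedge n_1;\cH]-r_k-O(1).\label{eq:lag}
\end{equation}
By \eqref{eq:be} and the Berry--Esseen theorem, the first term on the right is $\Phi_k+\epsilon\eta+(1-\epsilon)a\log k+O(1)$. If $C_1=\infty$, the same argument with $\cH=\varnothing$ completes the proof.

It remains to bound the second and third terms. Let $t=\EE_\cH[\tau\wedge n_1]$ and $x=\sqrt k\,\PP_{\cL_0}[\tau<n_1]$. By (F3) and \eqref{eq:kraft}, $\PP[\cT\cap\Omega,\tau<n_1]\le e^{bn_1-kR/2}$. So the second term is at least $cx-O(1)$.

By the chain rule and convexity, the relative entropy between the laws of $(U,Y^{\tau\wedge n_1})$ given $\cH$ and given $\cL_0$ is at most $C_1t$. Apply the Donsker--Varadhan inequality to the function $\frac12\log k\cdot1\{\tau<n_1\}$, and then Markov's inequality:
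\[
C_1t\ge\tfrac12(1-t/n_1)\log k-\log(1+x).
\]
Treating $C_1t\ge\log k$ and $C_1t<\log k$ separately, we get $C_1t\ge\frac12\log k-\log(1+x)-O(1)$. The two terms therefore sum to at least $\frac\epsilon2\frac C{C_1}\log k-O(1)$, uniformly in $x\ge0$.
\end{proof}

\subsection{Almost-lossless transmission}

\begin{thm}\label{th:ll}
In the almost-lossless case, \eqref{i:ll} holds for every DMC with $C>0$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:red} with $a=C/C_1$.

\emph{Achievability:} The conditioned source has entropy at most $\EE_\cL\jmath$. Use Theorem~\ref{th:A} with $\delta=1/k$.

\emph{Converse:} Use Theorem~\ref{th:C} for the conditioned source, with $J=\jmath+\log\PP[\cL]$ and $\kappa=kR/3$.
\end{proof}

\subsection{Excess distortion probability}

\begin{thm}\label{th:main}
Under A1--A5, for every DMC with $C>0$,
\begin{equation}
C\ell^\star(k,d,\epsilon)\le\Phi_k+\Bigl(\theta+\frac{1-\epsilon}2\bigl(1+1\{\cV>0\}\bigr)\Bigr)\log k+O(1).\label{eq:U}
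\end{equation}
Under A1--A6,
\begin{equation}
C\ell^\star(k,d,\epsilon)\ge\Phi_k+\Bigl(\theta+\frac{1-\epsilon}2\Bigr)\log k-\log\log k-O(1),\label{eq:Lo}
\end{equation}
and the term $\log\log k$ can be omitted if the channel is tie-free. If A1--A6 hold and the channel is singular, then \eqref{eq:U} holds with equality.
\end{thm}

\begin{proof}
\emph{Achievability:} Fix $\cL$ with $\PP[\cL]\ge1-\epsilon$. We describe a \emph{closing step}, in a form that will be used again below. Let $m\ge k/2$. Suppose that the first $k-m$ samples already have reproductions whose law given $S^k$ is $\prod_iP_{\mathsf Z^\star|\mathsf S=S_i}$. Let $\Sigma_0$ be the value of $\Sigma$ on that part, and let $S'$ consist of the last $m$ samples.

Apply Theorem~\ref{th:N} with $\Pi=P_{\mathsf Z^\star}^m$ and $\mathsf c=mR+\frac12\log m$. If Lemma~\ref{lem:low} applies to $S'$ and $y=-\Sigma_0$, let $\phi$ equal the right side of \eqref{eq:low} on $\{\Sigma(S',\cdot)\le-\Sigma_0\}$ and $-\infty$ elsewhere. Then $\int e^\phi d\Pi\ge1$, and the selected $Z$ brings the overall distortion within $d$. If the lemma does not apply, let $\phi=0$.

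Without the conditioning, $\Sigma_0$, $\bar\Sigma(S')$ and $\jmath(S')-mR$ have mean zero and variance $O(k)$. Conditioning on $\cL$ increases the mean of a nonnegative variable by a factor of at most $1/(1-\epsilon)$. So the lemma fails to apply with probability $O(1/k)$, and $\EE_\cL(\jmath(S')+\Sigma_0)^-=O(1)$. It follows that
\begin{align}
\EE_\cL\phi(Z)&\le\EE_\cL[\jmath(S')+\Sigma_0]+\tfrac12\log k+O(1),\label{eq:cl1}\\
\EE_\cL|\phi(Z)-\mathsf c|&\le K\bigl(1+\sqrt{k\cV}+\sqrt{k-m}\bigr).\label{eq:cl2}
\end{align}

For the present theorem take $m=k$, $n=0$ and a constant $W$. By \eqref{eq:N}, the entropy of $W'$ given the common randomness is at most $\EE_\cL\jmath+\frac12(1+1\{\cV>0\})\log k+O(1)$. Send $W'$ by Theorem~\ref{th:A}, applied to its conditional law with $\delta=1/k$. Lemma~\ref{lem:red}(a) gives \eqref{eq:U}.

\emph{Converse:} By \eqref{eq:up1}, Theorem~\ref{th:C} applies to the conditioned source with $J=\jmath+\frac12\log k-K$ and $\kappa=kR/3$. Lemma~\ref{lem:red}(b) with $a=\frac12+C/C_1$ gives \eqref{eq:Lo}.

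Let the channel be singular. If $\cV=0$, the two bounds already agree, so let $\cV>0$. For such a channel $A_\tau$ is a.s.\ equal to a function of $Y^\tau$ alone. Hence (F3) and \eqref{eq:up2} give, for $j\ge0$,
\[
\PP[\cT\cap\Omega,\ j\le\jmath+\log k-A_\tau\le j+1]\le ke^{-j}\cdot K/k.
\]
Summing over $j$ shows that $\EE[(\jmath+\log k-A_\tau)^+;\cT\cap\Omega]\le K$. By (F1) and (F2),
\[
C\,\EE_\cL\tau\ge\EE_\cL A_\tau\ge\EE_\cL[\jmath+\log k;\Omega]-K.
\]
Lemma~\ref{lem:red}(b) with $a=1$ completes the proof.
\end{proof}

\subsection{Low distortion}

One might expect \eqref{eq:U} to be tight for every channel. The next theorem shows that it is not. Under the optimal joint law, define
\[
v(d)\triangleq\EE\bigl[\Var\bigl(\jmath(\mathsf S)-\Sigma(\mathsf S,\mathsf Z^\star)\,\big|\,\mathsf Z^\star\bigr)\bigr].
\]

\begin{thm}\label{th:low}
Let $C_1<\infty$. There is a constant $K_0$, depending only on the channel and $\epsilon$, with the following property. If the source satisfies A1--A5 and $r\ge3$ is an integer with $r\,v(d)\le R(d)$, then
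\begin{equation}
C\ell^\star(k,d,\epsilon)\le\Phi_k+\Bigl(\theta+(1-\epsilon)\Bigl(\frac12+\frac{K_0}{\log r}\Bigr)\Bigr)\log k+O(1).
\end{equation}
\end{thm}

\begin{proof}
\emph{Code construction:} Fix $\cL$ with $\PP[\cL]\ge1-\epsilon$, and let $q=\lfloor\log k/\log r\rfloor$. Cut $S^k$ into blocks $0,\dots,q-1$ of lengths $m_j=r^j$ and a last block $q$, whose length is at least $k/2$. Stage $j$ applies Theorem~\ref{th:N} to block $j$. Its message $W$ is the list of integers selected in earlier stages, and its duration is
\[
n_0=0,\qquad n_j=\lfloor m_{j-1}R/(6b)\rfloor\quad(1\le j\le q).
\]
For $j<q$, take $\Pi=P_{\mathsf Z^\star}^{m_j}$, let $\phi=\jmath-\Sigma$ evaluated on block $j$, and let
\[
\mathsf c(z^{m_j})=\sum_i\EE[\jmath(\mathsf S)-\Sigma(\mathsf S,\mathsf Z^\star)|\mathsf Z^\star=z_i].
\]
By \eqref{eq:csi}, these stages reproduce their blocks through the memoryless channel $P_{\mathsf Z^\star|\mathsf S}$. Stage $q$ is the closing step. Afterwards the full list is sent by Theorem~\ref{th:A}, applied to its posterior law with $\delta=1/k$.

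\emph{Analysis:} The failure probability is $O(1/k)$. Write $\phi_j$, $\Delta_j$ and $p_j$ for the values of $\phi(Z)$, $\Delta$ and $p(W)$ in stage $j$. Summing \eqref{eq:N} over the stages,
\begin{equation}
C\,\EE_\cL\tau\le\sum_{j=0}^q\Bigl(\EE_\cL\phi_j+\log\frac{\Delta_j}{\sqrt{n_j+1}}+\EE_\cL\log(1+e^{bn_j}p_j)+K_1\Bigr)+\frac C{C_1}\log k+O(1),\label{eq:sum}
\end{equation}
where $K_1$ depends only on the channel.

By \eqref{eq:cl1}, $\sum_j\EE_\cL\phi_j\le\EE_\cL\jmath+\frac12\log k+O(1)$, because $\Sigma_0$ cancels.

For $0<j<q$, the Cauchy--Schwarz inequality allows $\Delta_j^2=\max\{n_j+1,\,m_jv(d)/(1-\epsilon)\}$. Since $m_jv(d)\le m_{j-1}R\le6b(n_j+1)$,
\[
\log\frac{\Delta_j}{\sqrt{n_j+1}}\le K_2\triangleq\frac12\log\max\Bigl\{1,\frac{6b}{1-\epsilon}\Bigr\}.
\]
For $j=0$ this term is $O(1)$. For $j=q$ it is $O(1)$ by \eqref{eq:cl2}, because $n_q+1\ge ck$.

It remains to bound the third term for $j\ge1$. Put $m=m_{j-1}$ and $t=n_0+\dots+n_{j-1}$, so that $b(t+n_j)\le mR/4$. At the start of stage $j$, the posterior law of $S^k$ has density at most $e^{bt}/(1-\epsilon)$ with respect to $P_{\mathsf S}^k$. Let $S'$ be block $j-1$, and let $z(w)$ be the reproduction of it that the list $w$ specifies. By \eqref{eq:csi},
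\[
\EE_\cL[p_je^{\phi_{j-1}}|\cF]\le\sum_wp(w)\,\EE_\cL\bigl[e^{\jmath(S')-\Sigma(S',z(w))}\big|\cF\bigr]\le\frac{e^{bt}}{1-\epsilon}.
\]
Splitting according to whether $\phi_{j-1}\ge mR/2$, we obtain
\[
\EE_\cL\log(1+e^{bn_j}p_j)\le\frac{e^{-mR/4}+(1+bn_j)\,\PP[\phi_{j-1}<mR/2]}{1-\epsilon}.
\]
Without the conditioning, $\phi_{j-1}$ is a sum of $m$ i.i.d.\ information densities. Each has mean $R$, and the exponential of its negative has mean at most $1$. By Chernoff's bound the right side is at most $Ke^{-cm}$, and its sum over $j$ is $O(1)$.

Thus \eqref{eq:sum} verifies the hypothesis of Lemma~\ref{lem:red}(a) with $a=\frac12+\frac C{C_1}+\frac{K_1+K_2}{\log r}$.
\end{proof}

\subsection{Discussion}

\begin{enumerate}
\item For equiprobable bits with Hamming distortion $0<d<\frac12$, sent over a binary symmetric channel, Theorem~\ref{th:main} gives
\[
C\ell^\star(k,d,\epsilon)=(1-\epsilon)\Bigl(kR(d)+\Bigl(\frac12+\frac C{C_1}\Bigr)\log k\Bigr)+O(1).
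\]
For a Gaussian source over an erasure channel, it gives $C\ell^\star=\Phi_k+(1-\epsilon)\log k+O(1)$.

\item For a finite source with Hamming distortion and small $d$, the optimal backward channel is symmetric with error probability $d$. Then $v(d)=O(d\log^2d)$, $R(d)\to H(\mathsf S)$, and $\cV(d)$ is the varentropy. Theorem~\ref{th:low} gives $\limsup_k\chi_k\le\frac12+O(1/\log\frac1d)$. For the Gaussian source, $v(d)\le1$ and $R(d)\to\infty$, so again $\limsup_k\chi_k\to\frac12$. Hence, when $\cV>0$, the constant $\frac12$ in \eqref{eq:Lo} cannot be raised for any channel with $C_1<\infty$. Singular channels show that \eqref{eq:U} cannot be lowered in general.

\item Assumption A6 cannot simply be dropped from \eqref{eq:Lo}. Take a uniform source on $\{1,2,3,4\}$ with Hamming distortion, and choose $d$ so that $R(d)=\log2$. Add two reproduction letters $\{1,2\}$ and $\{3,4\}$, each at distortion $d$ from its members and $\infty$ from the other symbols. The inequality in \eqref{eq:csi} still holds, so $R(d)$ is unchanged and A1--A5 are satisfied. Sending $k$ fair bits now suffices, and the coefficient of $\log k$ is at most $\theta$. On the other hand, \eqref{eq:kraft}, Theorem~\ref{th:C} and Lemma~\ref{lem:red}(b) show that it is at least $\theta$ under A1--A5 alone.

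\item The codes of this paper use full feedback, whereas the expansion in \cite{KPV} is attained with stop-feedback. Our lower bounds apply to both classes.

\item Two questions are not settled here. The first is the exact coefficient for a lossy source with $\cV>0$ over a nonsingular channel. The second is whether the $\log\log k$ in \eqref{eq:Lo} is needed for channels that are not tie-free.
\end{enumerate}

\section{Conclusions}

We have studied the logarithmic term in the delay of variable-length joint source-channel codes with feedback. The findings are as follows.
\begin{enumerate}
\item For equiprobable messages and for almost-lossless transmission, the minimum delay is determined to within a bounded number of channel uses, over every DMC of positive capacity.
\item The channel contributes the term $\theta\log k$. When the source dispersion is positive, the ratio $C/C_1$ is weighted by $1-\epsilon/2$, because an abandoned block costs half as much to confirm as a delivered one.
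\item Under A1--A6, a distortion constraint adds between $\frac12(1-\epsilon)\log k$ and $(1-\epsilon)\log k$. The smaller value is exact when the rate-dispersion function vanishes. The larger is exact when it is positive and the channel is singular.
\item The redundancy of the best prefix code is not a lower bound on what the source costs over a noisy channel. At low distortion, an encoder that lets the noise take part in choosing the reproduction saves almost half of it.
\end{enumerate}

\end{document}
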